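# Short proofs for eliminating recursion from monadic datalog on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazowiecki, Ochremiak and Witkowski proved that boundedness of connected monadic datalog on trees over an infinite alphabet is undecidable, and that without the descendant relation it is in PSpace on words and in 2-ExpTime on ranked trees. We give a short, direct proof of this theorem. Undecidability takes four rule schemes, and both upper bounds come from a single algorithm that looks for one distant node on which an answer depends. We also reprove their result that equivalence of a linear child-only program to a given union of conjunctive queries is ExpSpace-complete on unranked trees.

## 1 Introduction

Recursion is what separates datalog from unions of conjunctive queries (UCQs), and it is what makes programs hard to analyze. One would therefore like to recognize the programs that do not need it. The *boundedness* problem asks whether the depth of recursion can be limited independently of the database. The *equivalence* problem asks whether a proposed UCQ can replace the program.

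**Example 1.** Let $X{\downarrow}Y$ mean that $Y$ is a child of $X$, and $X\sim Y$ that the two nodes have equal labels.

$$
\begin{array}{ll}
\mathcal P_1 & \mathcal P_2\\
G(X)\leftarrow a(X) & G(X)\leftarrow a(X)\\
G(X)\leftarrow X{\downarrow}Y,\ X\sim Y,\ G(Y)\qquad & G(X)\leftarrow X{\downarrow}Y,\ G(Y)
\end{array}
$$

The second rule of $\mathcal P_1$ derives nothing new, so $\mathcal P_1$ is bounded. The program $\mathcal P_2$ is not. In the word $b\cdots ba$, every derivation for the first position needs the last one, which can be arbitrarily far away.

On arbitrary structures boundedness is undecidable [GMSV], but it is decidable for monadic programs [CGKV]. On trees over an infinite alphabet, containment was studied in [ABMW, MMW] and boundedness by Mazowiecki, Ochremiak and Witkowski [MOW]. The main theorem of [MOW] has a negative and a positive half, and we prove both at full strength (Theorems 5 and 6).

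For the negative half, [MOW] encodes runs of Turing machines with row and column identifiers, and excludes six kinds of encoding errors. We reduce from Post's correspondence problem and need one error rule.

For the positive half, [MOW] passes to a finite alphabet, compiles the program into a two-way alternating automaton, and converts that automaton and its complement into one-way automata. It then pumps every branch of a neighbourhood, treating words and trees separately. The underlying method of [CGKV] is also used in recent work on related languages [AGRZ]. We observe that on ranked trees unboundedness is always witnessed by *one* distant node, as in Example 1, so only one path has to be pumped. Such a node is certified by two local conditions, which we check directly over the infinite alphabet. The alphabet reduction and the automata translations disappear, and words are just the case of rank one.

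We also reprove the ExpSpace-completeness theorem of [MOW] (Theorem 4). The upper bound keeps their plan of following a derivation while recording partial matches of the UCQ, an idea going back to [CV]. A pushdown store replaces their universal trees. The lower bound uses one branch per cell of a tiling, in place of a binary tree per machine configuration. Another route to decidability for linear child-only programs, through clique-width, is given in [BMW].

Several of our ingredients are known. Locality criteria for boundedness appear in [CGKV, MOW], and minimal witnesses are used for ontology-mediated queries in [BHLW, LS]. Certifying rejection by a closed set is the idea of [Var]. Storing the type of a tuple instead of its values is standard for register automata [KF, BKL], and so is encoding Post's problem with unique data values [NSV]. Our proofs use no result from these papers.

*Organization.* Section 2 fixes notation. Section 3 treats equivalence, with the longer proofs in the appendix. Section 4, which is independent of Section 3, contains the whole proof of the main theorem. Section 5 applies the same constructions to containment, and Section 6 concludes.

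## 2 Preliminaries

Trees are finite, and each node carries one label from an infinite alphabet $\Sigma$. A tree has **rank** $R$ if no node has more than $R$ children. **Words** are trees of rank 1. Distances ignore the direction of edges. A **fragment** of a tree is a connected set of its nodes, viewed as a tree.

The extensional predicates are ${\downarrow}$ (child), ${\downarrow_+}$ (proper descendant), $\sim$ (equal labels), and a unary predicate for each label. A **program** $\mathcal P$ is a finite set of datalog rules with unary intensional predicates, one of which is the **goal** $G$. The labels it mentions form the set $\Sigma_{\mathcal P}$. All rules are **connected**: the ${\downarrow}$ and ${\downarrow_+}$ atoms of a rule connect all its variables.

These programs form the class $\mathsf{Datalog}({\downarrow},{\downarrow_+})$, and those without ${\downarrow_+}$ form $\mathsf{Datalog}({\downarrow})$. The prefix $\mathsf L$ denotes **linear** programs, which have at most one intensional atom in each body. A **UCQ** has none. Throughout, $\ell\ge1$ bounds the number of variables in a rule of the programs under discussion.

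A **fact** is an atom $A(v)$, where $A$ is intensional and $v$ is a node. An **instance** of a rule in a tree $t$ assigns nodes to its variables so that the extensional atoms hold. We say that it **uses** these nodes. Its head is its **conclusion**, and the facts in its body are its **premises**. A **proof** of a fact is a finite tree of instances in which the root concludes that fact and the children of each instance conclude its premises. We write $x\in\mathcal P(t)$ if $G(x)$ has a proof in $t$. Containment and equivalence of programs refer to these sets.

Maps between trees that preserve the extensional predicates of a program also preserve its proofs. For $\mathsf{Datalog}({\downarrow})$, connectedness gives the following.

> **(L)** The nodes used by an instance form a fragment with at most $\ell$ nodes. Hence the nodes used by a proof of $G(x)$ of height $h$ form a fragment containing $x$, and lie within distance $h\ell$ of $x$.

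Here height is the number of instances on a longest branch.

To shorten rules, we write $X^i$ for the $i$-th ancestor of $X$, with $X^0=X$. The expression
$$[\alpha_0\,\alpha_1\cdots\alpha_k](X)$$
says that $X^0,\dots,X^k$ exist and are labelled $\alpha_0,\dots,\alpha_k$. Each $\alpha_i$ is a label or a **label variable**. Repeated label variables within a rule denote equal labels, and $\ast$ denotes a variable that occurs nowhere else. This notation abbreviates a conjunction of ${\downarrow}$, $\sim$ and label atoms.

We use the facts that alternating exponential space equals 2-ExpTime [CKS], and that nondeterminism does not enlarge PSpace or ExpSpace [Sav].

## 3 Equivalence

Equivalence consists of two containments. The harder one is treated in Appendix A.

**Theorem 2.** *Over unranked trees, containment of an $\mathsf{L\text{-}Datalog}({\downarrow})$ program in a $\mathsf{UCQ}({\downarrow})$ is ExpSpace-complete.*

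For the other one a crude bound suffices.

**Lemma 3.** *Containment of a $\mathsf{UCQ}({\downarrow})$ $\mathcal Q$ in a $\mathsf{Datalog}({\downarrow})$ program $\mathcal P$ is in PSpace.*

*Proof.* Let $x\in\mathcal Q(t)\setminus\mathcal P(t)$. By (L), $\mathcal Q$ selects $x$ in a fragment with at most $\ell$ nodes, and $\mathcal P$ does not select $x$ there. So it suffices to evaluate both programs on all trees with at most $\ell$ nodes, up to renaming the labels outside $\Sigma_{\mathcal P}\cup\Sigma_{\mathcal Q}$. ∎

Since $\mathcal P\subseteq\mathcal Q$ holds exactly when $\mathcal P\vee\mathcal Q$ is equivalent to $\mathcal Q$, we obtain the following.

**Theorem 4.** *Over unranked trees, equivalence of an $\mathsf{L\text{-}Datalog}({\downarrow})$ program to a given $\mathsf{UCQ}({\downarrow})$ is ExpSpace-complete.*

## 4 Boundedness

A program $\mathcal P$ is **bounded** over a class of trees if there is an $h$ such that, for every $t$ in the class and every $x\in\mathcal P(t)$, the fact $G(x)$ has a proof of height at most $h$. Unfolding the rules $h$ times turns a bounded program into an equivalent UCQ.

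We begin with the negative half of the main theorem.

**Theorem 5.** *Boundedness of $\mathsf{L\text{-}Datalog}({\downarrow},{\downarrow_+})$ programs is undecidable over words, over ranked trees and over unranked trees.*

*Proof.* Post's correspondence problem asks, for pairs $(u_1,v_1),\dots,(u_n,v_n)$ of nonempty words over $\{a,b\}$, whether $u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}$ for some sequence of indices with $k\ge1$. It is undecidable [Post].

Our program follows a list of pairs of pointers into a word written higher up in the tree. The label $p$ points to the place where $\#\,p$ is written. For $u=c_1\cdots c_m$ put
$$\langle p,u,p'\rangle\;=\;\#\;p\;c_1\;\#\ast c_2\;\cdots\;\#\ast c_m\;\#\;p'.$$
The program $\mathcal P$ has the following rules, with one copy of (3) for each $i\le n$.

$$
\begin{aligned}
G(X)&\leftarrow Z{\downarrow_+}Y,\ Y{\downarrow_+}X,\ [\#\,p](Y),\ [\#\,p](Z) &&(1)\\
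G(X)&\leftarrow [p\,p](X),\ T(X) &&(2)\\
T(X)&\leftarrow [p\,q\,p'q'](X),\ Y{\downarrow_+}X,\ [\langle p,u_i,p'\rangle](Y),\\
&\qquad Z{\downarrow_+}X,\ [\langle q,v_i,q'\rangle](Z),\ T(X^2) &&(3)\\
T(X)&\leftarrow [p\,p\,\mathsf{end}](X) &&(4)
\end{aligned}
$$

It is linear and connected.

*If there is no solution, then $\mathcal P$ is bounded over all trees.* Let $x\in\mathcal P(t)$. If rule (1) applies at $x$, we have a proof of height 1. Otherwise, for each label $p$, at most one proper ancestor of $x$ satisfies $[\#\,p]$. Call it $\hat p$.

A proof of $G(x)$ consists of rule (2), then rule (3) for some indices $i_1,\dots,i_k$, and then rule (4). The labels read upwards from $x$ therefore begin with $p_0q_0\cdots p_kq_k\,\mathsf{end}$, where $p_0=q_0$ and $p_k=q_k$.

Suppose $k\ge1$. The $j$-th use of (3) shows that $\hat p_j$ lies $3|u_{i_j}|$ edges above $\hat p_{j-1}$, and that the labels at offsets $2,5,8,\dots$ along this stretch spell $u_{i_j}$. So the stretch from $\hat p_0$ to $\hat p_k$ spells $u_{i_1}\cdots u_{i_k}$. Likewise, the stretch from $\hat q_0$ to $\hat q_k$ spells $v_{i_1}\cdots v_{i_k}$. The two stretches coincide, which gives a solution, a contradiction. Hence $k=0$ and the proof has height 2.

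*If there is a solution, then $\mathcal P$ is not equivalent to any UCQ, even over words.* Suppose it is equivalent to $\mathcal Q$. By repeating the solution, make its length $k$ exceed the number of variables in every rule of $\mathcal Q$. Let $c_1\cdots c_m$ be the word it spells. Take distinct labels $d_0,\dots,d_m\notin\{a,b,\#,\mathsf{end}\}$, and put
$$p_j=d_{|u_{i_1}\cdots u_{i_j}|},\qquad q_j=d_{|v_{i_1}\cdots v_{i_j}|}.$$
Consider the word which, read upwards from its leaf $x$, is
$$p_0\,q_0\cdots p_k\,q_k\ \mathsf{end}\ \#\,d_0\,c_1\,\#\,d_1\,c_2\cdots c_m\,\#\,d_m .$$
Here $\mathcal P$ selects $x$, and hence so does an instance of a rule of $\mathcal Q$. This instance misses one of the $k$ nodes $x^0,x^2,\dots,x^{2k-2}$. Give that node a fresh label $e$. Then $\mathcal Q$ still selects $x$.

However, $\mathcal P$ does not. Rule (1) does not apply. Any other proof must apply (3) at the relabelled node on its way to the unique $\mathsf{end}$, and $\#\,e$ occurs nowhere. This is a contradiction.

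Thus, over each of the three classes, $\mathcal P$ is bounded exactly when there is no solution. ∎

We turn to the positive half.

**Theorem 6.** *Boundedness of $\mathsf{Datalog}({\downarrow})$ programs is in 2-ExpTime over ranked trees, and in PSpace over words.*

Fix $\mathcal P\in\mathsf{Datalog}({\downarrow})$. For the rest of this section all trees have rank $R$. Call a node $y$ **critical** for $x$ in $t$ if $G(x)$ has a proof in $t$ and every such proof uses $y$.

**Lemma 7.** *$\mathcal P$ is bounded iff there is a $d$ such that, in every tree, every node critical for a node $x$ is within distance $d$ of $x$.*

*Proof.* If proofs of height $h$ suffice, take $d=h\ell$ by (L).

Conversely, let $x\in\mathcal P(t)$, and let $s$ be a minimal fragment of $t$ with $x\in\mathcal P(s)$. By (L) and minimality, every proof of $G(x)$ in $s$ uses all nodes of $s$. So all of them are critical for $x$ in $s$, and $s$ has at most $(R+2)^d$ nodes. A smallest proof of $G(x)$ in $s$ repeats no conclusion along a branch, so its height is at most $|\mathcal P|(R+2)^d$. It is also a proof in $t$. ∎

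Criticality can be certified locally.

**Lemma 8.** *A node $y$ is critical for $x$ in $t$ iff there are a partial function $\tau$ from facts to $\mathbb Q$ and a set $C$ of facts such that $G(x)\in\operatorname{dom}\tau\setminus C$ and the following hold at every node $v$.*

*(a) Every fact $A(v)\in\operatorname{dom}\tau$ is the conclusion of an instance whose premises all lie in $\operatorname{dom}\tau$ and have smaller values than $A(v)$.*

*(b) If an instance with conclusion $A(v)$ does not use $y$ and has all its premises in $C$, then $A(v)\in C$.*

*Proof.* If $y$ is critical, let $\tau$ give the least height of a proof of each provable fact, and let $C$ consist of the facts provable without using $y$.

Conversely, there are finitely many facts, so by (a) and induction on $\tau$ every fact in $\operatorname{dom}\tau$ has a proof. By (b) and induction on proofs, every fact provable without using $y$ lies in $C$. ∎

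*Proof (of Theorem 6).* Call a tuple $(t,x,y,\tau,C)$ as in Lemma 8 a *certificate*, and call the distance from $x$ to $y$ its *length*. By the two lemmas, $\mathcal P$ is unbounded iff there are arbitrarily long certificates.

We represent $y$ by a mark. The *window* of a node $v$ is the ball of radius $\ell$ around $v$, with its labels, its marks, and the restrictions of $\tau$ and $C$. By (L), conditions (a) and (b) at $v$ depend only on this window. A neighbour of $v$ is *onward* if it is farther from $x$ than $v$ is.

*Guessing a certificate.* An alternating machine guesses the window of $x$, checks that $G(x)\in\operatorname{dom}\tau\setminus C$, and gives $x$ a token. Starting with $v=x$, it repeats three steps.

1. Check (a) and (b) at $v$.
2. If $v$ is marked, check that it holds the token, which then stops. If $v$ is unmarked and holds the token, pass the token to a guessed onward neighbour, and reject if there is none.
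3. Accept if $v$ has no onward neighbour. Otherwise choose one, $v'$, universally. Guess the rest of the window of $v'$, that is, the nodes at distance $\ell$ from $v'$ and $\ell+1$ from $v$, giving each node at most one parent and at most $R$ children. Forget everything outside this window and move to $v'$.

The nodes guessed on entering $v'$ lie $\ell$ edges beyond $v'$, so they occur only in the windows of $v'$ and of nodes beyond $v'$. Different branches of the computation therefore do not interfere. The guesses of a finite accepting computation tree form one finite annotated tree, all of whose nodes are visited. By step 2, exactly one node is marked. So accepting computations describe exactly the certificates, and the length of a certificate is the number of moves of the token.

*Finite memory.* The machine only tests labels for equality, with each other and with elements of $\Sigma_{\mathcal P}$, and only compares values of $\tau$. It can therefore store the *type* of the window, in which labels and values are replaced by the outcomes of all such tests.

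This does not change which computations are possible. Since $\Sigma$ is infinite and $\mathbb Q$ is dense without endpoints, every extension of the type of a window is realized by an extension of that window. So a computation on types can be given actual labels and values, from $x$ outwards.

A window has at most $m$ nodes, where $m=(R+2)^\ell$ in general and $m=2\ell+1$ on words. The *state* of the machine before step 1 consists of the type, the current and previous nodes in it, and a bit saying whether the current node holds the token. It fits in $S$ bits, with $S$ polynomial in $m$ and $|\mathcal P|$.

*Pumping.* Suppose the token moves at least $2^S$ times in an accepting computation. Then two nodes on its route have the same state. Replace the computation subtree at the later one by a copy of the subtree at the earlier one. The result is an accepting computation in which the token moves more often, and this can be repeated.

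Hence $\mathcal P$ is unbounded iff the token moves at least $2^S$ times in some accepting computation. The machine checks this with a counter of $S+1$ bits. It runs in alternating space polynomial in $m$ and $|\mathcal P|$, which gives 2-ExpTime.

On words this space is polynomial in $|\mathcal P|$, and only $x$ can have two onward neighbours. Exploring the two directions one after the other removes the universal branching, which gives PSpace. ∎

## 5 Boundedness vs equivalence

The two constructions of Section 4 also yield the following known results on containment [ABMW, MMW, MOW].

**Corollary 9.** *Over words, ranked trees and unranked trees, it is undecidable whether an $\mathsf{L\text{-}Datalog}({\downarrow},{\downarrow_+})$ program is contained in a given UCQ, and whether it is equivalent to it.*

*Proof.* Take $\mathcal P$ from the proof of Theorem 5. Let $\mathcal Q$ consist of rule (1) and $G(X)\leftarrow[p\,p\,\mathsf{end}](X)$. Then $\mathcal Q\subseteq\mathcal P$, and that proof shows that the two are equivalent exactly when there is no solution. ∎

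**Corollary 10.** *Containment and equivalence of $\mathsf{Datalog}({\downarrow})$ programs are in 2-ExpTime over ranked trees, and in PSpace over words.*

*Proof.* Let $\mathcal P$ and $\mathcal P'$ have goals $G$ and $G'$. As in Lemma 8, $x\in\mathcal P(t)$ iff some $\tau$ satisfying (a) for $\mathcal P$ is defined at $G(x)$. Likewise, $x\notin\mathcal P'(t)$ iff some set $C$ closed under all instances of $\mathcal P'$ omits $G'(x)$. The machine of Theorem 6, without the mark, token and counter, searches for such $t,x,\tau,C$. ∎

## 6 Conclusions

With the descendant relation, labels can act as pointers, and one rule that detects ambiguous pointers is enough for undecidability. Without it, unboundedness on ranked trees is witnessed by a single distant node, which has a local certificate. We have not reproved the lower bounds matching Corollary 10, which [MOW] adapts from [MMW]. Bounded rank is used both in Lemma 7 and in the size of windows, so our argument does not settle boundedness of $\mathsf{Datalog}({\downarrow})$ on unranked trees, a question left open in [MOW].

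## A Equivalence

### A.1 Proof of the upper bound in Theorem 2

Let $\mathcal P\in\mathsf{L\text{-}Datalog}({\downarrow})$ and $\mathcal Q\in\mathsf{UCQ}({\downarrow})$, and put $\Gamma=\Sigma_{\mathcal P}\cup\Sigma_{\mathcal Q}$. We use Cook's theorem [Cook]: a language accepted by a nondeterministic machine with polynomial work space and an unbounded pushdown store is in ExpTime.

A **configuration** $(A,w)$ consists of an intensional predicate and a labelled path $w$ from a root down to a node $v$. A **step** from $(A,w)$ extends $w$ by new nodes to a tree $D$ with the same root, and picks an instance in $D$ that concludes $A(v)$ and uses all the new nodes. If the instance has a premise $B(v')$, the step leads to $(B,w')$, where $w'$ is the path in $D$ from the root to $v'$. Otherwise it leads to $\mathsf{OK}$.

A sequence of steps from $(G,w_0)$ to $\mathsf{OK}$ builds a tree, the union of the trees $D$, in which $\mathcal P$ selects the last node $x$ of $w_0$. Conversely, a proof of $G(x)$ in a tree $t$ *unravels* into such a sequence. Start with the path to $x$, and for each instance add new copies of the nodes it uses off the current path.

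The **level** of a node is its depth minus the depth of $x$. The level of a configuration is that of its last node. We group steps into **moves** according to the level of the starting configuration $(A,w)$.

- At a level in $[-\ell,2\ell]$, a *plain move* is a single step.
- At a level greater than $2\ell$, a *dive* is a sequence of steps that ends as soon as it reaches $\mathsf{OK}$ or a level at most $2\ell$.
- At a level less than $-\ell$, an *exit* is a sequence of steps from $(A,zw)$ to $\mathsf{OK}$, where $z$ is any path, possibly empty, placed on top of $w$.

A **run** is a sequence of moves from some $(G,w_0)$ with $|w_0|\le2\ell$ to $\mathsf{OK}$ that satisfies the following freshness condition: each label in a move belongs to $\Gamma$, or occurs on the starting path of that move, or has not occurred before. The **visible tree** $s$ of a run consists of $w_0$ and the nodes of level at most $\ell$ added by plain moves.

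**Lemma 11.** *$\mathcal P\not\subseteq\mathcal Q$ iff some run has $x\notin\mathcal Q(s)$.*

*Proof.* A run builds a tree $t$ with $x\in\mathcal P(t)$. By (L), dives use only nodes of level greater than $\ell$. The nodes added by an exit are separated from $x$ by a node of level less than $-\ell$. So $s$ is a fragment containing all nodes of $t$ within distance $\ell$ of $x$, and $x\notin\mathcal Q(s)$ implies $x\notin\mathcal Q(t)$.

Conversely, let $x\in\mathcal P(t)\setminus\mathcal Q(t)$. Unravel a proof of $G(x)$ and group its steps into moves. Plain moves and dives use only levels greater than $-2\ell$. We may therefore cut $w_0$ down to at most its last $2\ell$ nodes, and let the removed prefix serve as $z$ in the exit, if there is one.

Now apply to each move in turn a permutation of $\Sigma$. Choose it to fix $\Gamma$ pointwise, to agree with the preceding permutation on the labels of the starting path, and to send the other labels of the move to unused ones. This gives a run. Each of its labels stands for a single original label, and labels in $\Gamma$ stand for themselves. So sending the nodes of $s$ to their originals in $t$ preserves the predicates of $\mathcal Q$, and $x\notin\mathcal Q(s)$. ∎

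Between moves the current path has at most $5\ell$ nodes. Our algorithm guesses a run move by move. It writes down plain moves in full, and only the endpoints of dives and exits. Two tasks remain.

*Verifying a dive or an exit.* Its internal labels can always be renamed to fresh ones, so only its existence matters. Rules contain no inequalities. Hence steps remain steps if every label occurring neither in $\Gamma$ nor in the endpoints is replaced by one fixed label, and an alphabet of polynomial size suffices.

A step reads and pops at most $\ell$ letters at the end of the path, and pushes at most $\ell$ letters. So a polynomial-space machine can guess the steps while keeping the path on a pushdown store. For an exit it first pushes an arbitrary $z$. For a dive it stores $\min(\text{level},2\ell+1)$ with each letter, in order to know when to stop. By Cook's theorem the test takes exponential time.

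*Evaluating $\mathcal Q$ on $s$.* Regard both nodes and labels as *elements*, and $s$ as a set of tuples $u{\downarrow}u'$ and $\mathit{lab}(u,a)$. In the bodies of $\mathcal Q$, replace $a(Y)$ by $\mathit{lab}(Y,a)$, and replace $Y\sim Z$ by $\mathit{lab}(Y,p),\mathit{lab}(Z,p)$ with a new variable $p$. The tuples of $s$ arrive in batches: first those of $w_0$, then those of the visible part of $D$ for each plain move.

An element is *live* if it belongs to $\Gamma$ or occurs on the current path. By freshness, an element that has occurred and is no longer live never occurs again.

The algorithm maintains a set of *residues*. Initially these are the bodies of $\mathcal Q$ with $x$ substituted for the head variable. For each batch it closes the set under two operations:

- substituting an element of the batch for a variable;
- deleting an atom that is a tuple of the batch.

After each move that does not end the run, it discards the residues that mention an element which is not live.

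If the empty residue appears, then $x\in\mathcal Q(s)$. Conversely, take an instance witnessing $x\in\mathcal Q(s)$. Delete each of its atoms when the corresponding tuple first arrives, making only the substitutions needed for this. Every element outside $\Gamma$ in the resulting residue has occurred and will occur again, so it is live. This residue is therefore never discarded, and it eventually becomes empty.

The algorithm accepts if it reaches $\mathsf{OK}$ without producing the empty residue. Only polynomially many elements are live or in the current batch, and the names of the others can be reused. So there are at most exponentially many residues, each of polynomial size. By Lemma 11, non-containment is in nondeterministic exponential space, and containment is in ExpSpace. ∎

### A.2 Proof of the lower bound in Theorem 2

We reduce from the exponential corridor tiling problem, which is ExpSpace-complete (see [vEB]). Its input is a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, tiles $\theta_{\rm in},\theta_{\rm fin}$, and a number $n$ in unary. It asks for an array of tiles with $2^n$ columns and any positive number of rows. The first entry must be $\theta_{\rm in}$, the last must be $\theta_{\rm fin}$, and horizontally and vertically adjacent pairs must lie in $H$ and $V$, respectively.

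We treat tiles and bits as labels. Write $\mathit{cell}(X,Z;\theta,\beta,r,r')$ for $[\theta\,\beta\,r\,r'\ast](Z)$ with $X=Z^{n+3}$. It describes a branch below $X$ that stores a tile $\theta$, an $n$-bit column number $\beta$, and identifiers $r,r'$ of the current and the next row. The program $\mathcal P$ has the rules

$$
\begin{aligned}
G(X)&\leftarrow \mathit{cell}(X,Z;\theta_{\rm in},0^n,r,r'),\ T(Z)\\
T(Z)&\leftarrow \mathit{cell}(X,Z;\theta,\bar p\,01^j,r,r'),\ \mathit{cell}(X,Z';\theta',\bar p\,10^j,r,r'),\ T(Z')\\
T(Z)&\leftarrow \mathit{cell}(X,Z;\theta,1^n,r,r'),\ \mathit{cell}(X,Z';\theta',0^n,r',r''),\ T(Z')\\
T(Z)&\leftarrow \mathit{cell}(X,Z;\theta_{\rm fin},1^n,r,r').
\end{aligned}
$$

The second scheme ranges over $(\theta,\theta')\in H$ and $0\le j<n$, with $\bar p$ a tuple of $n-j-1$ label variables. The third ranges over all $\theta,\theta'\in\Theta$. The query $\mathcal Q$ has, for each $(\theta,\theta')\in\Theta^2\setminus V$, the rule
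$$G(X)\leftarrow \mathit{cell}(X,Z;\theta,\bar p,r,r'),\ \mathit{cell}(X,Z';\theta',\bar p,r',r''),$$
where $\bar p$ now consists of $n$ label variables. Both programs have polynomial size.

Suppose $x\in\mathcal P(t)\setminus\mathcal Q(t)$. A node determines its ancestors, so a proof of $G(x)$ lists branches below $x$ that form complete rows. These rows respect $H$, and the first and last tiles are the required ones. The second identifier of each row is the first identifier of the next, so a violation of $V$ would give $x\in\mathcal Q(t)$. Hence the rows form a tiling.

Conversely, given a tiling, attach to a root $x$ one separate branch for each entry. In row $i$ use the identifiers $r_i,r_{i+1}$, where $r_1,r_2,\dots$ are distinct. Then $\mathcal P$ selects $x$. An instance of $\mathcal Q$ at $x$ would pick two vertically adjacent entries that violate $V$, so $\mathcal Q$ does not select $x$.

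Thus a tiling exists iff $\mathcal P\not\subseteq\mathcal Q$. Since ExpSpace is closed under complement, containment is ExpSpace-hard. ∎
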